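# The factorization problem for every word and every element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Zelevinsky solved the factorization problem for a generic element of a double Bruhat cell and a reduced word. We solve it for every element and every word. We then construct a single word of length $n^2+O(n^{3/2})$ along which every invertible $n\times n$ matrix factors, and we show that $n^2-1$ letters are necessary. Finally, we prove that the nonnegative factorizations of a totally nonnegative element form a regular CW complex that is empty or contractible. This proves two conjectures of Davis, Hersh and Miller.

## 1. Known results and new results

We use the notation of [FZ] and the numbering of its published version. Thus $G$ is a simply connected complex semisimple group of rank $r$, with opposite Borel subgroups $B=HN$ and $B_-=HN_-$, and root homomorphisms $\varphi_i:SL_2\to G$. The double Bruhat cells are $G^{u,v}=BuB\cap B_-vB_-$.

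An element $g$ has a Gaussian decomposition $[g]_-[g]_0[g]_+$ if and only if all principal minors $\Delta^{\omega_j}(g)$ are nonzero. In that case $[g]_0^{\omega_j}=\Delta^{\omega_j}(g)$.

For any word $\mathbf i=(i_1,\dots,i_m)$ in the alphabet $[1,r]\cup[\bar1,\bar r]$, put
$$x_{\mathbf i}(a;t)=a\,x_{i_1}(t_1)\cdots x_{i_m}(t_m),\qquad a\in H,\ t\in\mathbb C^m .$$
A *factorization* of $x$ along $\mathbf i$ is a point of $x_{\mathbf i}^{-1}(x)$.

### 1.1. What was known

Let $\mathbf i$ be a reduced word for $(u,v)\in W\times W$. Then $x_{\mathbf i}$ embeds $H\times(\mathbb C^*)^m$ as an open subset of the smooth variety $G^{u,v}$. It maps $H_{>0}\times\mathbb R_{>0}^m$ onto the totally positive part $G^{u,v}_{>0}$ [FZ, Theorems 1.1–1.3].

The main theorem of [FZ], Theorem 1.9, inverts this embedding: the parameters are Laurent monomials in minors of the twist $x'=\zeta^{u,v}(x)$. It extends [BFZ, BZ]. Later work goes in three directions.

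**Formulas.** There are versions for Deodhar components [MR], Kac–Moody groups [Wi], noncommutative matrices [BR] and quantum unipotent cells [Oy]. All use reduced words. Shen and Weng [SW] allow arbitrary words, but they parametrize spaces of flag configurations rather than the fibers of $x_{\mathbf i}$.

**Non-generic elements.** Some elements of $G^{u,v}$ factor along no reduced word. Quan [Qu] studies this locus in type $A$. Johnson, Olesky and van den Driessche [JOD] studied how many elementary factors an arbitrary matrix needs. A generic $n\times n$ matrix needs $n^2-n$. The standard doubling argument (see [JK]) gives $2(n^2-n)$ for every invertible matrix. I know of no earlier bound of the form $(1+o(1))n^2$. Over $\mathbb F_2$, the reversal matrix is a product of $n^2-1$ factors [KMS].

**Nonnegative factorizations.** For elements of $N_{\ge0}$, Davis, Hersh and Miller [DHM] proved that the nonnegative fibers are stratified by open cells, with a contractible face poset. They conjectured that the nonempty fibers are contractible (Conjecture C) and are regular CW complexes (Conjecture D). The closest result is that of Bao and He [BH]: totally nonnegative braid varieties are regular CW complexes homeomorphic to balls.

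### 1.2. A formula for all factorizations

Fix any word $\mathbf i$. For $c\in SL_2^m$, put $p_0=q_0=1$ and
$$
\begin{aligned}
&p_k=p_{k-1}\varphi_i(c_k),&&q_k=q_{k-1},&&z_k=(c_k)_{21}&&\text{if }i_k=\bar i,\\
&p_k=p_{k-1},&&q_k=q_{k-1}\varphi_i(c_k),&&z_k=(c_k)_{12}&&\text{if }i_k=i.
\end{aligned}
$$
The sequences $(p_kB,q_kB_-)_{0\le k\le m}$ are called *galleries*. They form an $m$-dimensional Bott–Samelson variety of $G\times G$. The $k$th step is stationary if and only if $z_k=0$.

Let $Z^{u,v}_{\mathbf i}$ be the variety of galleries ending at $(uB,vB_-)$. This is a brick variety in the sense of [Es].

For $x\in G^{u,v}$, put
$$\beta_+=\bar u\,[\bar u^{-1}x]_-\,\bar u^{-1},\qquad \beta_-=[x\,\overline{v^{-1}}]_-[x\,\overline{v^{-1}}]_0,\qquad y=\beta_-^{-1}\beta_+ .$$
By [FZ, §2.4], these are regular functions of $x$, and
$$\beta_+\in N,\qquad \beta_-\in B_-,\qquad xB=\beta_+uB,\qquad xB_-=\beta_-vB_- .$$
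In terms of the twist, $y=(\bar u\,(x')^\theta)^{-1}$.

**Theorem A.** *Let $\mathbf i$ be any word and let $x\in G^{u,v}$ be any element. The variety of factorizations of $x$ along $\mathbf i$ is isomorphic to the open subset of $Z^{u,v}_{\mathbf i}$ on which all the minors $\Delta^{\omega_j}(q_k^{-1}yp_k)$ are nonzero. For a gallery in this subset, put*
$$d_k=[q_k^{-1}yp_k]_0,\qquad h_k=[q_m^{-1}\beta_-^{-1}x]_0\prod_{l>k,\ i_l\text{ unbarred}}d_{l-1}d_l^{-1}.$$
*The corresponding factorization is*
$$a=h_0d_0^{-1},\qquad t_k=\begin{cases}z_k\,h_k^{\alpha_i}\,d_{k-1}^{s_i\omega_i}\,d_k^{-\omega_i}&\text{if }i_k=\bar i,\\ z_k\,h_k^{-\alpha_i}\,d_{k-1}^{-\omega_i}\,d_k^{\omega_i}&\text{if }i_k=i.\end{cases}\tag{1}$$

If $\mathbf i$ is reduced for $(u,v)$, then $Z^{u,v}_{\mathbf i}$ is a point. Take $\varphi_i(c_k)=\overline{s_i}$ for barred letters and $\overline{\overline{s_i}}$ for unbarred letters. Then $z_k=1$, $h_m=1$ and $d_{k-1}^{\omega_j}=\Delta_{u_{\ge k}\omega_j,\,v_{<k}\omega_j}(x')$. In this case (1) is the main theorem of [FZ].

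### 1.3. One short word for all matrices

Call $\mathbf i$ *universal* if $x_{\mathbf i}$ is surjective. Let $U(n)$ be the least length of a universal word for $GL_n(\mathbb C)$. Here $H$ is the diagonal torus, $x_i(t)=I+tE_{i,i+1}$ and $x_{\bar i}(t)=I+tE_{i+1,i}$.

**Theorem B.** *For all $n$,*
$$n^2-1\le U(n)\le n^2+960\,n^{3/2}.$$
*Moreover, in every semisimple $G$, each factorization of $\overline{w_0}$ has at least $\dim G$ letters.*

So the genericity hypothesis of [FZ] can be removed for $GL_n$ at asymptotically no cost. The word is given by an explicit recursion, and the constant is not optimized. I do not determine $U(n)$ exactly, and I prove the upper bound only in type $A$.

### 1.4. Nonnegative factorizations

Let $x\in G^{u,v}_{>0}$, and put $\ell=\ell(u)+\ell(v)$. Define
$$\mathcal F(x)=x_{\mathbf i}^{-1}(x)\cap(H_{>0}\times\mathbb R_{\ge0}^m).$$
For $S\subseteq[1,m]$, let $\mathcal F_S(x)$ be the subset where $t_k>0$ exactly for $k\in S$. Let $\delta(S)\in W\times W$ be the Demazure product of the subword indexed by $S$.

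**Theorem C.** *Let $\mathbf i$ be any word.*

1. *The set $\mathcal F_S(x)$ is nonempty exactly when $\delta(S)=(u,v)$. These sets are the cells of a regular CW structure on $\mathcal F(x)$. The closure of such a cell is $\bigcup_{S'\subseteq S}\mathcal F_{S'}(x)$, and it is semialgebraically homeomorphic to a simplex of dimension $|S|-\ell$.*
2. *The space $\mathcal F(x)$ is empty or contractible.*
3. *The image of $\mathcal F_S(x)$ in $Z^{u,v}_{\mathbf i}$ does not depend on $x\in G^{u,v}_{>0}$. Hence (1) trivializes the nonnegative product map over $G^{u,v}_{>0}$.*

For unbarred words and $x\in N_{\ge0}$ we have $a=1$. Parts 1 and 2 are then Conjectures D and C of [DHM]. The proof is independent of [BH], gives PL balls, and does not use the Poincaré conjecture.

## 2. Proof of Theorem A

We read a factorization as a sequence of flags. This idea appears in [MR, SW].

Given a factorization, let $g_k=a\,x_{i_1}(t_1)\cdots x_{i_k}(t_k)$. Then
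$$(\beta_+^{-1}g_kB,\ \beta_-^{-1}g_kB_-)_{0\le k\le m}\tag{2}$$
is a gallery in $Z^{u,v}_{\mathbf i}$.

**The map is a bijection onto the stated subset.** Call a pair of flags *opposite* if it has the form $(gB,gB_-)$. The pair $\pi_k=(\beta_+p_kB,\beta_-q_kB_-)$ is opposite exactly when $q_k^{-1}yp_k\in B_-B$. So (2) lies in the stated open subset.

Conversely, suppose that all $\pi_k$ are opposite. We recover the $g_k$ by descending induction, starting from $g_m=x$. Assume $\pi_k=(g_kB,g_kB_-)$ and $i_k=\bar i$. Then $g_k^{-1}\pi_{k-1}=(F,B_-)$, where $F\in\varphi_i(SL_2)B/B$ is opposite to $B_-$. Thus $F=x_{\bar i}(-t_k)B$ for a unique $t_k\in\mathbb C$. Set $g_{k-1}=g_kx_{\bar i}(-t_k)$. Unbarred letters are symmetric.

Finally, $g_0$ fixes $(B,B_-)$, so $g_0\in H$. Hence the gallery comes from exactly one factorization.

**The torus part.** Write
$$g_k=\beta_+p_kb_k=\beta_-q_kb_k^-,\qquad b_k\in B,\ b_k^-\in B_- .$$
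Put $e_k=[b_k]_0$ and $\eta_k=[b_k^-]_0$. Since $q_k^{-1}yp_k=b_k^-b_k^{-1}$, we have $d_k=\eta_ke_k^{-1}$.

At a barred letter, $b_k^-=b_{k-1}^-x_{\bar i}(t_k)$, so $\eta_k=\eta_{k-1}$. At an unbarred letter, likewise, $e_k=e_{k-1}$. Also $\eta_m=h_m$. It follows that $\eta_k=h_k$ and $e_k=h_kd_k^{-1}$ for all $k$. Since $\beta_+\in N$, we get $a=e_0=h_0d_0^{-1}$.

**The parameters.** If $i_k=\bar i$, then
$$\varphi_i(c_k)=b_{k-1}\,x_{\bar i}(t_k)\,b_k^{-1}.$$
In the $i$th fundamental representation, all these elements preserve the plane with weights $\omega_i$ and $s_i\omega_i$. The group $B$ acts on this plane by upper triangular matrices. Comparing $(2,1)$ entries gives
$$z_k=e_{k-1}^{s_i\omega_i}\,t_k\,e_k^{-\omega_i}.$$

If $i_k=i$, then $\varphi_i(c_k)=b_{k-1}^-x_i(t_k)(b_k^-)^{-1}$. Now use the quotient of the representation by the sum of all other weight spaces. Comparing $(1,2)$ entries gives
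$$z_k=h_{k-1}^{\omega_i}\,t_k\,h_k^{-s_i\omega_i}.$$

Since $s_i\omega_i=\omega_i-\alpha_i$, these two identities give (1). Representatives $c$ can be chosen locally as regular functions of the gallery. So the bijection and its inverse are both regular. ∎

## 3. Proof of Theorem B

### 3.1. The lower bound

Take a factorization of $\overline{w_0}$ and delete the letters whose parameter is zero. Call the remaining word $\mathbf i$, of length $m$. Every index in $[1,r]$ occurs in $\mathbf i$, because $\overline{w_0}$ lies in no proper standard Levi subgroup.

Conjugation by $h\in H$ preserves the coset $H\overline{w_0}$ and multiplies $t_k$ by $h^{\pm\alpha_{|i_k|}}$. So the factorizations of $\overline{w_0}$ along $\mathbf i$ form a variety of dimension at least $r$.

The endpoint map of the Bott–Samelson variety is $B\times B_-$-equivariant. The orbit of $(w_0B,w_0B_-)$ has dimension $2\ell(w_0)$. Thus $\dim Z^{w_0,w_0}_{\mathbf i}\le m-2\ell(w_0)$. Theorem A now gives
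$$m\ge r+2\ell(w_0)=\dim G.$$
A factorization in $GL_n$ of an element of $SL_n$ has $\det a=1$. Therefore $U(n)\ge n^2-1$.

### 3.2. Biflags

Let $V=\mathbb C^n$. A *biflag* $\mathbf E=(E,E')$ consists of complete flags in $V$ and $V^*$ such that $E_j$ and $E'_j$ are perfectly paired for every $j$. We put $E_j=V$ and $E'_j=V^*$ for $j\ge n$.

Biflags are the points of $GL_n/H$. The first $j$ columns of $g$ span $E_j$, and the first $j$ rows of $g^{-1}$ span $E_j'$. As in §2, right multiplication by $x_{\bar j}(\mathbb C)$ produces exactly the biflags that differ from $\mathbf E$ at most in $E_j$. The same holds for $x_j(\mathbb C)$ and $E'_j$.

A word *joins* two biflags if such moves, made in the order of the word, lead from one to the other. Trivial moves are allowed. A word is universal if and only if it joins any two biflags.

We use three simple facts.

* **Doubling.** We have $U(n)\le2n^2$. Indeed, for a reduced word for $(w_0,w_0)$, the image of the product map contains a dense open set $\Omega$. Then $\Omega\cap x\Omega^{-1}\ne\emptyset$ for every $x$, so this word written twice is universal.
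* **Completion.** Every chain of perfectly paired subspaces $(A_j,A'_j)$ extends to a biflag. Indeed, after adding the levels $0$ and $n$, we have $V=\bigoplus_j A_j\cap(A'_{j-1})^\perp$, and we choose a basis of each summand.
* **Blocks.** The biflags extending a given chain form the product of the spaces of biflags of these summands. So they can be joined by universal words for the separate summands.

**Lemma 1.** *For each integer $L\ge1$ there is a word of length at most $8nL$ with the following property. It joins $\mathbf E$ to $\mathbf F$ whenever $F_j\subseteq E_{j+L}$ and $F'_j\subseteq E'_{j+L}$ for all $j$.*

*Proof.* If $n\le L$, use doubling. Otherwise, for $0\le k<\lceil n/L\rceil$, choose a biflag $\mathbf E^{(k)}$ that agrees with $\mathbf F$ in levels $\le kL$ and with $\mathbf E$ in levels $\ge(k+1)L$. This is possible by completion. Take the first to be $\mathbf E$ and the last to be $\mathbf F$.

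The biflags $\mathbf E^{(k-1)}$ and $\mathbf E^{(k)}$ differ only strictly between the levels $(k-1)L$ and $(k+1)L$. So a fixed word of length at most $2(2L)^2$ joins them. There are fewer than $n/L$ such steps. ∎

Write $\operatorname{rk}(X,Y)$ for the rank of the pairing between $X\subseteq V$ and $Y\subseteq V^*$. For a family of subspaces, write $X_I=\sum_{k\in I}X_k$.

We use the defect form of Rado's theorem [Ra]: generic vectors $w_k\in W_k$, for $1\le k\le e$, span a space of dimension $\min_J(\dim W_J+e-|J|)$. It yields a linear version of the Ford–Fulkerson theorem on common transversals.

**Lemma 2.** *Let $X_1,\dots,X_e\subseteq V$ and $Y_1,\dots,Y_e\subseteq V^*$ be subspaces with*
$$\operatorname{rk}(X_I,Y_J)\ge|I|+|J|-e\quad\text{for all }I,J .$$
*Then $\det\langle\xi_k,\eta_l\rangle\ne0$ for generic $\xi_k\in X_k$ and $\eta_l\in Y_l$.*

*Proof.* Apply Rado's theorem to the images of the $Y_l$ in $X_I^*$. For generic $\eta_l$, it gives $\operatorname{rk}(X_I,\operatorname{span}\eta)\ge|I|$ for all $I$. Now apply it to the images of the $X_k$ under $(\eta_1,\dots,\eta_e):V\to\mathbb C^e$. ∎

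The plan is to move two arbitrary biflags until they agree at level $\lfloor n/2\rfloor$. This will cost about $n^2/4$ letters for each. We then recurse on the two halves.

### 3.3. A subspace that halves two biflags

Let $n\ge2$, and put
$$\mu=\lfloor n/2\rfloor,\quad \nu=\lceil n/2\rceil,\quad K=2\lceil\sqrt n\,\rceil,\quad R=\lceil n/K\rceil .$$
Call $p\in[0,n]$ *marked* if $K\mid p$ or $p=n$. There are $R$ positive marked numbers. For $j\le n$, let $j^+$ be the least marked number that is at least $j$.

**Lemma 3.** *For any two biflags $\mathbf E$ and $\widehat{\mathbf E}$, there are subspaces $C\subseteq V$ and $C'\subseteq V^*$, of dimension at most $\mu+2R$, such that*
$$\operatorname{rk}\big((C\cap E_q)+E_p,\ (C'\cap E'_q)+E'_p\big)\ge\lfloor(p+q)/2\rfloor\tag{3}$$
*for all marked $p,q$, and such that the same inequalities hold for $\widehat{\mathbf E}$.*

*Proof.* **Construction.** By the Bruhat decomposition, there are a basis $(\varepsilon_j)$ of $V$ and a permutation $\sigma$ with
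$$E_p=\operatorname{span}\{\varepsilon_j:j\le p\},\qquad \widehat E_p=\operatorname{span}\{\varepsilon_j:\sigma(j)\le p\}.$$

Call the fibers of $j\mapsto j^+$ on $[1,n]$ *blocks*. Order each block by increasing $\sigma(j)$. Pair its first element with its second, its third with its fourth, and so on. Only the last block can have an unpaired element.

Form a second matching in the same way from the fibers of $j\mapsto\sigma(j)^+$, each ordered by increasing $j$.

A union of two matchings is bipartite. So some set $T\subseteq[1,n]$ contains exactly one element of each pair of both matchings. Replacing $T$ by its complement if necessary, we have $|T|\le\mu$.

Let $C$ be spanned by generic vectors, one from each space in the list
$$E_{j^+}\cap\widehat E_{\sigma(j)^+}\ \ (j\in T),\qquad E_q,\ \widehat E_q\ \ (q>0\text{ marked}).$$
Then $\dim C\le\mu+2R$. Construct $C'$ in the same way from $E'$ and $\widehat E'$, using their own basis and permutation.

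**Assigning generators to pairs.** Let $\pi$ be a pair of the first matching, in the block where $j^+=q$. If $\pi$ is the last pair of that block, assign to it the generator chosen from $E_q$. Otherwise, assign to it the generator indexed by the element of $T$ in the next pair of the block.

Distinct pairs receive distinct generators. The space from which the assigned generator is chosen lies in $E_q$. By our ordering of the block, it contains the plane $V_\pi=\operatorname{span}\{\varepsilon_j:j\in\pi\}$.

**The rank bound.** Inequality (3) is clear if $p\ge q$. So let $p<q$, and put $e=\lfloor(q-p)/2\rfloor$. The blocks between $p$ and $q$ contain exactly $e$ pairs.

Consider a basis of $E_p$ together with the $e$ generators assigned to these pairs. These vectors lie in $(C\cap E_q)+E_p$. Pair them with the analogous vectors in $V^*$. The resulting determinant has size $p+e=\lfloor(p+q)/2\rfloor$ and is a polynomial in the generators. It suffices to show that this polynomial is nonzero.

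To do so, restrict each assigned generator to its plane $V_\pi$, and do the same in $V^*$. Project along $E_p$ and $E'_p$ onto the spaces
$$E_q\cap(E'_p)^\perp\quad\text{and}\quad E'_q\cap E_p^\perp .$$
These are perfectly paired and have dimension $q-p\le2e+1$. Up to a nonzero factor, our determinant is the determinant of the pairing of the $e$ projected generators on each side.

The $e$ projected planes on each side are independent. So the pairing between $|I|$ planes on one side and $|J|$ planes on the other has rank at least
$$2|I|+2|J|-(2e+1).$$
This is at least $|I|+|J|-e$ whenever the latter is positive. By Lemma 2, the determinant is not identically zero.

The second matching treats $\widehat{\mathbf E}$ in the same way. A generic choice of generators satisfies all of these finitely many conditions. ∎

### 3.4. Moving to the middle

Fix $C$ and $C'$ as in Lemma 3, and put $q(s)=\min(n,2s+4R)^+$. Consider vectors
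$$f_s\in C\cap E_{q(s)}\quad(1\le s\le\mu),\qquad g_t\in E_{q(t)}\quad(1\le t\le\nu),\tag{4}$$
and vectors $f'_s,g'_t$ in the corresponding primed spaces.

**Lemma 4.** *A generic choice of these vectors has the following property. Whenever $s+t=s'+t'$ and $|s-s'|\le1$, the pairing matrix between*
$$(f_1,\dots,f_s,g_1,\dots,g_t)\quad\text{and}\quad(f'_1,\dots,f'_{s'},g'_1,\dots,g'_{t'})$$
*is invertible.*

*Proof.* We check the hypothesis of Lemma 2 with $e=s+t$. Let $I$ and $J$ be nonempty subsets of the two lists. Let $\rho$ be the rank of the pairing between the sums of the corresponding spaces in (4).

Let $s_1$ and $t_1$ be the largest indices of an $f$ and of a $g$ in $I$, taken to be $0$ if there is none. Define $s_2$ and $t_2$ from $J$ in the same way. Put $s_0=\min(s_1,s_2)$ and $t_0=\min(t_1,t_2)$.

We have $|I|+|J|\le s_1+t_1+s_2+t_2$ and $\max(s,s')+\max(t,t')=e+|s-s'|$. Therefore
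$$|I|+|J|-e\le\min\big(n,\ s_0+t_0+|s-s'|\big).$$
We show that $\rho$ is at least the right-hand side.

* **Case $s_0,t_0\ge1$.** By (3), $\rho\ge\lfloor(q(s_0)+q(t_0))/2\rfloor$. If both values of $q$ equal $n$, then $\rho=n$. Otherwise, note that $q(j)\ge2j-1$ for all $j\le\nu$, and $q(j)\ge2j+4$ when $q(j)<n$. Hence $\rho\ge s_0+t_0+1$.
* **Case $s_0\ge1$, $t_0=0$.** By (3) with $p=0$, we have $\rho\ge\lfloor q(s_0)/2\rfloor\ge\min(\mu,s_0+1)$. This suffices, because $s_0=\mu$ forces $s=s'$.
* **Case $s_0=0$, $t_0\ge1$.** Here $\rho\ge q(t_0)\ge\min(n,t_0+1)$.
* **Case $s_0=t_0=0$.** Up to symmetry, $I$ contains a $g$ and $J$ contains an $f'$. By (3), the space $C'\cap E'_{q(1)}$ is nonzero. It pairs nontrivially with $E_{q(1)}$, so $\rho\ge1$. ∎

Put $L=4R+K$.

**Lemma 5.** *There is a word $\mathbf w_n$, depending only on $n$ and of length at most $8nL+\mu(\mu-1)$, with the following property. Given any two biflags $\mathbf E$ and $\widehat{\mathbf E}$, it joins them respectively to two biflags that agree at level $\mu$.*

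*Proof.* Choose vectors as in Lemma 4. The interleaved lists
$$f_1,g_1,f_2,g_2,\dots\qquad\text{and}\qquad f'_1,g'_1,f'_2,g'_2,\dots$$
define a biflag. When $n$ is odd, they end with $g_\mu,g_\nu$ and $g'_\mu,g'_\nu$.

The first $j$ unprimed vectors lie in $E_{q(\lceil j/2\rceil)}\subseteq E_{j+L}$, and likewise for the primed vectors. So the word of Lemma 1 joins $\mathbf E$ to this biflag.

Fix a sequence of $\binom\mu2$ adjacent transpositions, each exchanging a $g$ with the $f$ after it, that sorts the list into
$$f_1,\dots,f_\mu,g_1,\dots,g_\nu .$$
Perform each transposition first on the unprimed list and then on the primed list. Each step changes one subspace. At all times, initial segments of equal length have the form treated in Lemma 4. So every intermediate pair of flags is a biflag.

This uses $\mu(\mu-1)$ letters. The final biflag has
$$A=\operatorname{span}(f_1,\dots,f_\mu),\qquad A'=\operatorname{span}(f'_1,\dots,f'_\mu)$$
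at level $\mu$.

It remains to reach the same pair $(A,A')$ from $\widehat{\mathbf E}$. By (3), $\dim C\ge\mu$. Moreover, for $s\le\mu$,
$$\dim(C\cap E_{q(s)})\ge s+\dim C-\mu .$$
This is clear if $q(s)=n$. Otherwise the left side is at least $s+2R$, by (3).

Hence every $\mu$-dimensional subspace of $C$ meets $E_{q(s)}$ in dimension at least $s$. It therefore has a basis $(f_s)$ as in (4). The same holds for $C'$.

It follows that the pairs $(A,A')$ coming from generic choices contain a dense open subset of $\operatorname{Gr}(\mu,C)\times\operatorname{Gr}(\mu,C')$. The same argument applies to $\widehat{\mathbf E}$, with the same $C$ and $C'$. The two dense open subsets meet. ∎

### 3.5. The recursion

Concatenate $\mathbf w_n$, universal words for the diagonal blocks $GL_\mu$ and $GL_\nu$, and the reverse of $\mathbf w_n$. By Lemma 5, the result is universal.

Since $L\le4\sqrt n+6\le10\sqrt n$, we obtain
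$$U(n)\le U(\mu)+U(\nu)+2\mu\nu+160\,n^{3/2}.$$
For $n\ge2$ we have $\nu\le2n/3$, so $\mu^{3/2}+\nu^{3/2}\le n\sqrt\nu\le\frac56n^{3/2}$. Starting from $U(1)=0$, induction gives
$$U(n)\le(\mu+\nu)^2+\big(\tfrac56\cdot960+160\big)n^{3/2}=n^2+960\,n^{3/2}.$$
This proves Theorem B. ∎

## 4. Proof of Theorem C

### 4.1. Open strata and compactness

Let $O_S=H_{>0}\times\mathbb R_{>0}^S$, with the other parameters set to zero. We use three moves on words; see [FZ, §2.2] and [BZ, §3].

* **Mixed moves** exchange adjacent barred and unbarred letters, together with their parameters $t,t'$. If the two indices agree, they also multiply the coordinates by powers of $1+tt'$, preserving $tt'$. They are homeomorphisms of $H_{>0}\times\mathbb R^m_{\ge0}$ and rational diffeomorphisms of its interior.
* **Braid moves** within one alphabet are rational diffeomorphisms of the positive orthant.
* **Merging** replaces $x_j(t)x_j(t')$ by $x_j(t+t')$. It splits off the free parameter $t/t'\in\mathbb R_{>0}$.

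By Tits' solution of the word problem, these moves take any word to a reduced word for its Demazure product. Together with [FZ, Theorems 1.2 and 1.3], this gives the following.

**(P1)** Up to a semialgebraic diffeomorphism of the source, $x_{\mathbf i}|_{O_S}$ is the projection
$$G_{>0}^{\delta(S)}\times\mathbb R_{>0}^{|S|-\ell(\delta(S))}\longrightarrow G_{>0}^{\delta(S)} .$$
In particular, it is a submersion to $G^{\delta(S)}(\mathbb R)$.

So $\mathcal F_S(x)$ is nonempty exactly when $\delta(S)=(u,v)$. It is then semialgebraically homeomorphic to $\mathbb R^{|S|-\ell}$.

**(P2)** A compact subset of $G^{u,v}_{>0}$ has compact preimage in $H_{>0}\times\mathbb R^m_{\ge0}$.

To see this, use mixed moves to put all barred letters first. Then $a=[x]_0$. The sum of the parameters of the letter $i$ is the image of $[x]_+$ under the $i$th simple additive character of $N$. The sum for $\bar i$ is obtained in the same way from $a^{-1}[x]_-a$. These are continuous functions of $x$, and they bound the nonnegative parameters.

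### 4.2. Recognizing a ball

We use the theorem of Shiota and Yokoi [SY]: semialgebraically homeomorphic compact polyhedra are PL homeomorphic.

We also use PL collars and Newman's theorem [RS]. The latter says that the closure of the complement of a PL $d$-ball in a PL $d$-sphere is a PL ball.

**Lemma 6.** *Let $M$ be a compact semialgebraic set. Suppose that each point has a neighborhood semialgebraically homeomorphic to $[0,1]^d$. Suppose also that the manifold interior of $M$ is semialgebraically homeomorphic to $\mathbb R^d$. Then $M$ is semialgebraically homeomorphic to a $d$-simplex.*

*Proof.* We may assume $d>0$. Choose finitely many such neighborhoods whose interiors in $M$ cover $M$. Triangulate $M$ semialgebraically so that they are subcomplexes. Each is a PL ball by [SY], so the triangulated $M$ is a PL manifold.

Let $\Sigma=M\cup\operatorname{cone}(\partial M)$, with apex $o$. A PL collar of $\partial M$ shows that $\Sigma\setminus\{o\}$ is semialgebraically homeomorphic to the interior of $M$, and hence to $\mathbb R^d$.

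This homeomorphism extends to the one-point compactifications, giving a homeomorphism $\Sigma\to S^d$. The extension adds one point to the graph, so it is still semialgebraic. By [SY], $\Sigma$ is a PL sphere.

The cone is the closed star of $o$, so it is a PL ball. By Newman's theorem, $M$ is a PL ball. ∎

### 4.3. Proof of part 1

Fix $S$ with $\delta(S)=(u,v)$. After deleting the other letters, we may assume $S=[1,m]$. The set $M=\mathcal F(x)$ is compact by (P2).

The set $O_S$ is Zariski dense in $H\times\mathbb C^m$. So $x_{\mathbf i}$ takes its values in the Zariski closure of $G^{u,v}$. Since $G^{u,v}$ is open in its closure, $x_{\mathbf i}$ maps a neighborhood of $M$ in $H_{>0}\times\mathbb R^m$ into the smooth manifold $G^{u,v}(\mathbb R)$.

Consider a point of $\mathcal F_{S'}(x)$. By (P1), the restriction of $x_{\mathbf i}$ to $O_{S'}$ is a submersion there. Therefore the map
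$$\big(x_{\mathbf i},\ (t_k)_{k\notin S'}\big)$$
is also a submersion at that point. By the semialgebraic implicit function theorem, $M$ is locally semialgebraically homeomorphic to
$$\mathbb R^{|S'|-\ell}\times\mathbb R_{\ge0}^{m-|S'|},$$
with $\mathcal F_S(x)$ corresponding to the interior.

Thus $M$ is a manifold with boundary whose interior is $\mathcal F_S(x)$. By (P1) and Lemma 6, it is semialgebraically homeomorphic to a simplex. Its boundary is the union of the smaller strata. This holds for every $S$, so the strata form a regular CW complex.

### 4.4. Proof of part 2

A regular CW complex is homeomorphic to the order complex of its face poset. By part 1, this poset is $\{S:\delta(S)=(u,v)\}$, ordered by inclusion. Suppose it is nonempty.

If $\delta([1,m])=(u,v)$, then $\mathcal F(x)$ is a single closed cell.

Otherwise we use Knutson and Miller [KM, Theorem 3.7 and Corollary 3.8]. The subword complex of $\mathbf i$ and $(u,v)$ is then a ball, and its interior faces are exactly the complements of the sets $S$ above. Our order complex is the full subcomplex of its barycentric subdivision spanned by the interior faces. This is a deformation retract of the open ball, so it is contractible. (This combinatorial step is also in [DHM, Theorem B].)

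### 4.5. Proof of part 3

Zero parameters correspond to stationary steps. So we may again assume $S=[1,m]$ and $\delta(S)=(u,v)$.

Let $Z^\circ$ be the set of real galleries in $Z^{u,v}_{\mathbf i}$ with no stationary step. Define
$$\Phi:O_S\to G^{u,v}_{>0}\times Z^\circ$$
by sending $(a;t)$ to its product and its gallery (2).

*The image of $\Phi$ is open.* The formulas (1) are defined on an open set of pairs (element, gallery). They are real and continuous there, and positivity is an open condition.

*The image of $\Phi$ is closed.* Suppose that a sequence in the image converges to $(x,\gamma)\in G^{u,v}_{>0}\times Z^\circ$. By (P2), a subsequence of the factorizations converges to a point of $\mathcal F(x)$. By continuity, its gallery is $\gamma$. Since $\gamma$ has no stationary step, no parameter of the limit vanishes.

The space $G^{u,v}_{>0}$ is connected. So an open and closed subset of $G^{u,v}_{>0}\times Z^\circ$ has the form $G^{u,v}_{>0}\times Z^+$ for some $Z^+\subseteq Z^\circ$. Hence the image of $\mathcal F_S(x)$ is $Z^+$ for every $x$. This proves Theorem C. ∎

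## References

* [BH] H. Bao, X. He, *Total positivity in twisted product of flag varieties*, arXiv:2211.11168.
* [BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996).
* [BR] A. Berenstein, V. Retakh, *Noncommutative double Bruhat cells and their factorizations*, arXiv:math/0407010.
* [BZ] A. Berenstein, A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).
* [DHM] J. Davis, P. Hersh, E. Miller, *Fibers of maps to totally nonnegative spaces*, arXiv:1903.01420.
* [Es] L. Escobar, *Brick manifolds and toric varieties of brick polytopes*, Electron. J. Combin. 23 (2016).
* [FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999); arXiv:math/9802056.
* [JK] J.-H. Ju, T. Kim, *Structured matrix factorization length*, arXiv:2606.07407.
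* [JOD] C. Johnson, D. Olesky, P. van den Driessche, *Elementary bidiagonal factorizations*, Linear Algebra Appl. 292 (1999).
* [KM] A. Knutson, E. Miller, *Subword complexes in Coxeter groups*, Adv. Math. 184 (2004).
* [KMS] S. Kutin, D. Moulton, L. Smithline, *Computation at a distance*, arXiv:quant-ph/0701194.
* [MR] R. Marsh, K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004).
* [Oy] H. Oya, *The Chamber Ansatz for quantum unipotent cells*, arXiv:1702.00383.
* [Qu] H. Quan, *On cluster deep loci in double Bruhat cells*, arXiv:2608.27870.
* [Ra] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).
* [RS] C. Rourke, B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972, Chapters 2–3.
* [SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, Forum Math. Sigma 9 (2021).
* [SY] M. Shiota, M. Yokoi, *Triangulations of subanalytic sets and locally subanalytic manifolds*, Trans. Amer. Math. Soc. 286 (1984).
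* [Wi] H. Williams, *Cluster ensembles and Kac–Moody groups*, arXiv:1210.2533.
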